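\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}
\title{The Reliability Function of Block-Fading Multiple-Access Channels to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reliability function of the multiple-input multiple-output Rayleigh block-fading multiple-access channel is determined to within an additive constant. The result holds for any number of users $K$, any numbers $M$ and $N$ of transmit and receive antennas, any coherence time $T$, and all rate tuples, including rates below the critical rate. The constant does not depend on the rates or on the signal to noise ratio. The exponent is an explicit minimum over subsets of users. Each subset contributes the exponent it would have if its members cooperated, so separate encoding costs only a constant. When a subset has more than $T$ antennas, its exponent is governed by a new converse that lies below the sphere-packing bound. The exponent is attained by independently randomized lattices built from division algebras over class field towers. For $T=M$ and equal rates, its leading term is the curve that Yona and Feder obtained as a bound for infinite constellations.
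\end{abstract}

\section{Introduction}
The reliability of a fading channel is usually measured in one of two limits. The \emph{reliability function} is the best exponential decay of the error probability as a codeword spans more and more fading blocks, at a fixed signal to noise ratio (SNR). The \emph{diversity-multiplexing tradeoff} (DMT) is the best polynomial decay as the SNR grows, for a fixed number of blocks. Both depend on the coherence time $T$, the number of channel uses in a block.

For a point-to-point channel with $M$ transmit and $N$ receive antennas, the random coding exponent was derived by Telatar \cite{Tel} and by Shin and Win \cite{SW}. It is a lower bound, and the sphere-packing argument can confirm it only above the critical rate. Zheng and Tse \cite{ZT} found the DMT for $T\ge M+N-1$. Codes from division algebras lowered this requirement to $T\ge M$, over one block \cite{Elia} and over several \cite{Lu}. A DMT statement ignores factors that depend on the number of blocks, so it does not by itself bound the reliability function. Luzzi and Vehkalahti \cite{LV} controlled such factors by means of class field towers, and came within a constant of the ergodic capacity.

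For the multiple-access channel, the random coding exponent is given in Gallager's survey \cite{Gal}. Tse, Viswanath and Zheng \cite{TVZ} found the DMT of $K$ users for $T\ge KM+N-1$. Lattice codes that attain it appear in \cite{NE} and \cite{LHVL}. Yona and Feder \cite{YF} asked what is lost when the decoder ignores the shaping region. They showed that infinite constellations attain the tradeoff of \cite{TVZ} exactly when $N\ge(K+1)M-1$, and gave an explicit upper bound for the other cases. These works choose a block length that suits the code. If $T$ is set by the channel, two obstacles appear. A group of users may have more than $T$ antennas, and then the outage bound need not be attainable. In addition, the nonvanishing determinant property that handles one user is unavailable for the joint code of several users \cite{Decay}.

In this paper we determine the reliability function for all $K,M,N,T$ and all rates, up to a constant that depends only on $K,M,N,T$. This is the counterpart, for error exponents, of a constant-gap capacity result such as \cite{ETW}. The exponent grows like $\ln\mathrm{SNR}$, and a constant gap also fixes its $\ln\ln\mathrm{SNR}$ term. To the best of our knowledge, the published bounds do not determine even the leading term in this generality.

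The first part of the paper proves the converse. For a transmitter with more than $T$ antennas, a Singleton-type argument produces many pairs of codewords whose difference is nearly of low rank. Many of these pairs may be confused by the same channels, so their error probabilities cannot simply be added. We show that heavy overlap produces differences of still lower rank. An inequality of Loomis--Whitney type then shows that these make up for the overlap. The straight-line argument of Shannon, Gallager and Berlekamp \cite{SGB} joins this bound to the sphere-packing bound.

The second part constructs the codes. We give an ensemble of lattices that has a nonvanishing determinant and also obeys an averaging bound of Minkowski--Hlawka type. Each user draws a lattice independently. Whenever the missing joint determinant matters, an error of a single user is already at least as likely, up to the allowed constant.

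As an example, take $K=M=2$ and $N=4$, with both users at rate $r\ln\mathrm{SNR}$. For $T=2$ the exponent per block, divided by $\ln\mathrm{SNR}$, tends to $8-5r$ on $[0,1]$, to $7-4r$ on $[1,\frac32]$, and to $4-2r$ on $[\frac32,2]$. The middle piece lies below the tradeoff of \cite{TVZ}. The same three lines appear in \cite{YF} as a bound for infinite constellations. Here they are the limit for all codes and all decoders.

The result has two limitations. The constant is not optimized. Also, the converse for $L$ blocks has an error term of order $\ln\mathrm{SNR}$ that does not grow with $L$. It disappears from the reliability function, but it leaves an additive constant in the DMT for a fixed $L$.

Section~\ref{sec:def} gives the definitions and the main theorem. Section~\ref{sec:conv} proves the upper bound on the exponent, and Section~\ref{sec:ach} shows that it is attained. Section~\ref{sec:disc} discusses consequences. The longer proofs are in the appendices.

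\section{Basic Definitions}\label{sec:def}
\subsection{Channel Model}
A codeword spans $L$ fading blocks. In block $\ell$ the receiver observes
\[
Y_\ell=\sum_{i=1}^K H^{(i)}_\ell X^{(i)}_\ell+\rho^{-1/2}Z_\ell ,
\]
where $X^{(i)}_\ell\in\CC^{M\times T}$. All entries of $H^{(i)}_\ell\in\CC^{N\times M}$ and $Z_\ell\in\CC^{N\times T}$ are independent $\mathcal{CN}(0,1)$. Only the receiver knows the channels. User $i$ has rate $R_i>0$ nats, meaning that its codebook has at least $e^{LTR_i}$ words. The energy $\sum_\ell\|X^{(i)}_\ell\|^2$, averaged over the codebook, is at most $LT$. Messages are independent and uniform.

Let $P_e^*(L)$ be the infimum, over codes and decoders, of the probability that some message is decoded incorrectly. The reliability function, normalized per block, is
\[
E^*=\limsup_{L\to\infty}-\frac1L\ln P_e^*(L).
\]

\subsection{Additional Notations}
We assume $\rho\ge e$ and write $\lambda=\ln\rho$, $\varepsilon=\rho^{-1/2}$, $r_i=R_i/\lambda$ and $r_S=\sum_{i\in S}r_i$. The symbols $c$ and $C$ denote positive constants that depend only on $K,M,N,T$ and may change from line to line. Norms are Frobenius norms unless marked $\op$, and $\tp$ denotes transposition. The distance from $x$ to the nearest integer is $\fr{x}$.

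Let $d_{m,n}(r)$ be the piecewise linear function through the points $(k,(m-k)(n-k))$, $k=0,\dots,\min(m,n)$, extended by zero. Let $\psi(\beta)=\beta^2+\fr\beta(1-\fr\beta)$, which interpolates the squares linearly. Then
\begin{equation}\label{eq:dpsi}
d_{m,n}(m-\beta)=(n-m)\beta+\psi(\beta),\qquad (m-n)^+\le\beta\le m .
\end{equation}

\subsection{The Exponent}
Define
\[
F_{m,n}(r)=\lambda\, d_{m,n}(r)-\ln(1+\lambda\fr r),\qquad 0\le r\le\min(m,n),
\]
and $F_{m,n}(r)=0$ for larger $r$. This function is convex on each unit interval. At an integer $k\le\min(m,n)$ its one-sided slopes within $[0,\min(m,n)]$ equal $-(m+n-2k)\lambda$. Hence it is convex and nonincreasing.

For a group with $m$ transmit antennas, put $\tau=\min(m,T)$ and
\begin{equation}\label{eq:Em}
E_m(r)=\min\Big\{F_{m,N}(a)+T\lambda(a-r):\ r\le a\le m-\tau\big(1-\tfrac rm\big)\Big\}
\end{equation}
for $0\le r\le\min(m,N)$. Put $E_m(r)=0$ for larger $r$. By the slopes just listed, the minimum is attained at the feasible point nearest to
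\[
a^*=\min\Big(N,\frac{m+N-T}{2}\Big).
\]
Thus $E_m=F_{m,N}$ when $m\le T$. When $m>T$, \eqref{eq:dpsi} gives
\begin{equation}\label{eq:three}
E_m(r)=\begin{cases}
F_{T,N}(Tr/m), & m-T+Tr/m<a^*,\\
F_{m,N}(a^*)+T\lambda(a^*-r), & r<a^*\le m-T+Tr/m,\\
F_{m,N}(r), & a^*\le r .
\end{cases}
\end{equation}
In all cases $E_m(0)=N\tau\lambda$, and $E_m$ is $C$-Lipschitz as a function of $R=r\lambda$.

\begin{theorem}\label{th:main}
Let $E=\min_{S}E_{|S|M}(r_S)$, where $S$ ranges over the nonempty subsets of $\{1,\dots,K\}$. For every $L\ge1$, every $\rho\ge e$ and all positive rates,
\[
L(E-C)\ \le\ -\ln P_e^*(L)\ \le\ L(E+C)+C\lambda .
\]
In particular, $|E^*-E|\le C$.
\end{theorem}
The two inequalities are Theorems~\ref{th:conv} and~\ref{th:ach}.

\section{Upper Bound on the Reliability Function}\label{sec:conv}
In this section a single transmitter has $m\le KM$ antennas. Subsection~A reduces errors to collisions between codewords. Subsections~B and~C bound the collision probability at high and at low rates, and Subsection~D combines the bounds.

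\subsection{Errors and Collisions}
We treat a code as an indexed family of words, so repetitions are allowed. For given channels, a word $X$ \emph{collides} if some other word $X'$ satisfies
\[
\|H_\ell(X_\ell-X'_\ell)\|\le\kappa_0\varepsilon\quad\text{for all }\ell .
\]
The constant $\kappa_0\ge1$ is fixed in Appendix~\ref{app:low}. A family is \emph{normalized} if $\|X_\ell\|\le1$ for all its words and all $\ell$. Let $p(L,A)$ be the infimum, over normalized families of at least $A$ words, of the probability that a uniformly chosen word collides. We put $p(0,A)=1$ for $A\ge2$.

\begin{lem}\label{lem:coll}
(a) The error probability of any code is at least $c^L$ times its collision probability.

(b) If $\sum_\ell\|\Delta_\ell\|^2\le CL$, then $\|H_\ell\Delta_\ell\|\le\varepsilon$ holds for all $\ell$ with probability at least $c^L\rho^{-N\tau L}$.
\end{lem}
\begin{proof}
(a) Fix the channels. A minimal edge cover of the collision graph splits the colliding words into stars, each with $k\ge2$ words. Consider the outputs that lie, in every block, within $\varepsilon$ of the noiseless output of the center of a star. On this set, the output density of each word of the star is at least $c^L$ times the uniform density. The decoder outputs one word, so the error probabilities within the star sum to at least $c^L(k-1)\ge c^Lk/2$.

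(b) Let $U_\ell$ be an $m\times\tau$ isometry whose range contains that of $\Delta_\ell$. Then $H_\ell U_\ell$ is standard Gaussian. Its norm is at most $\varepsilon/(1+\|\Delta_\ell\|)$ with probability at least $c\rho^{-N\tau}(1+\|\Delta_\ell\|)^{-2N\tau}$. Finally, $\prod_\ell(1+\|\Delta_\ell\|)\le C^L$ by the arithmetic-geometric mean inequality.
\end{proof}

We will use the following fact several times. If $A$ words are split into at most $B$ classes, then the classes of size at least $A/(2B)$ contain at least half of the words.

\subsection{The Sphere-Packing and Straight-Line Bounds}
For $0\le\beta\le m$ let $z_j(\beta)=\min\{1,(\beta-j+1)^+\}$, $j=1,\dots,m$. Then $\sum_jz_j=\beta$ and $\sum_j(2j-1)z_j=\psi(\beta)$. Let $\sigma_1^2\le\dots\le\sigma_m^2$ be the eigenvalues of $H^\dagger H$. The next lemma describes channels that erase about $\beta$ dimensions.

\begin{lem}\label{lem:type}
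There are a constant $C_0\ge1$ and sets $\mathcal H(\beta)\subset\CC^{N\times m}$, defined by conditions on the singular values, such that:
\begin{enumerate}
\item $\Pr(H\in\mathcal H(\beta))\ge c\rho^{-d_{m,N}(m-\beta)}$;
\item on $\mathcal H(\beta)$, $\sigma_j^2\le\rho^{-z_j(\beta)}$ for all $j$;
\item if $\beta\ge m-N$, then $|\ln\det(I+\rho H^\dagger H)-(m-\beta)\lambda|\le C_0$ on $\mathcal H(\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j>(m-N)^+$ require $\frac12\le4^{m-j}\rho^{z_j}\sigma_j^2\le1$. The other eigenvalues vanish. Properties 2 and 3 are immediate. The nonzero eigenvalues $y_j=\sigma_j^2$ have density proportional to
\begin{equation}\label{eq:wish}
\prod_jy_j^{|m-N|}e^{-y_j}\prod_{j<k}(y_k-y_j)^2 .
\end{equation}
On our set $y_k\ge2y_j$ for $j<k$. So its probability is at least $c\prod_{j>(m-N)^+}\rho^{-(N-m+2j-1)z_j}$, which is property 1.
\end{proof}

The logarithmic term in $F$ comes from letting $\beta$ vary between blocks. A \emph{profile} for $\beta$ is a sequence $\beta_\ell=\beta+3C_0k_\ell/\lambda$, where the $k_\ell$ are integers with $|k_\ell|\le\lambda\fr\beta/(3C_0)$ and $\sum_\ell k_\ell=0$. All $\beta_\ell$ lie in $[\lfloor\beta\rfloor,\lceil\beta\rceil]$, where $d$ and $\psi$ are linear. The number $G$ of values allowed for $k_\ell$ satisfies
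\[
c(1+\lambda\fr\beta)\le G\le1+\lambda\fr\beta .
\]
Zero is the most likely value of a sum of independent variables that are uniform on a symmetric interval of integers. Hence there are at least $G^L/(LG)\ge G^Le^{-L-\lambda}$ profiles. If $\beta\ge m-N$, different values of $\beta_\ell$ give disjoint sets $\mathcal H(\beta_\ell)$, by property 3.

\begin{lem}\label{lem:sgb}
For $0\le a\le\min(m,N)$, $L_1\ge1$, $L_2\ge0$ and $A\ge2$,
\[
p\big(L_1+L_2,\ Ae^{L_1(Ta\lambda+C)}\big)\ge e^{-L_1(F_{m,N}(a)+C)-\lambda}\,p(L_2,A).
\]
\end{lem}
\begin{proof}
Sum property 1 over the profiles of length $L_1$ for $\beta=m-a$. With probability at least $e^{-L_1(F_{m,N}(a)+C)-\lambda}$ we have
\[
\sum_{\ell\le L_1}\ln\det(I+\rho H_\ell^\dagger H_\ell)\le L_1(a\lambda+C_0).
\]
The image of the unit ball under $X\mapsto HX$ is covered by $C\det(I+\rho H^\dagger H)^T$ sets of diameter $\varepsilon$. So for such channels the words split into at most $e^{L_1(Ta\lambda+C)}/2$ classes, within which they collide on the first $L_1$ blocks. At least half of the words lie in classes of size at least $A$. Apply the definition of $p(L_2,A)$ to each such class, using the remaining blocks.
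\end{proof}
The case $L_2=0$ is the sphere-packing bound. The general case is the splitting argument of \cite{SGB}.

\subsection{The Low-Rate Bound}
Let $m>T>m-N$. Put $\beta^*=(m+T-N)/2=m-a^*$ and $\eta=1/(6Tm^2)$. Define
\[
\bar\beta=\begin{cases}0,&\beta^*\le0,\\ \beta^*,&\beta^*\text{ a positive integer},\\ \beta^*+\frac12-\eta,&\text{otherwise.}\end{cases}
\]
The following lemma is the main step of the converse.

\begin{lem}\label{lem:low}
For $\bar\beta\le\beta\le T$ and $\beta>0$,
\[
p\big(L,\ e^{L(m(T-\beta)\lambda+C)}\big)\ge e^{-L(F_{T,N}(T-\beta)+C)-C\lambda}.
\]
\end{lem}
\begin{proof}
The proof is in Appendix~\ref{app:low}, and its outline is as follows. Quantizing $T-\beta$ generic columns produces differences of rank about $\beta$, as in the Singleton bound for the rank metric \cite{Gab}. We describe the column space of a difference by a list of random generators. If one list serves many neighbors of a word, the pigeonhole principle lets us delete a fraction $\theta$ of its generators and still keep a neighbor. By Finner's inequality, deletion raises the measure of the set of such lists at least to the power $1-\theta$. It also makes the channels that erase the list more probable. The two gains together exceed the loss due to overlap.
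\end{proof}
Deriving a converse from a guaranteed distance distribution, after controlling overlaps, is a known approach for the binary symmetric and Gaussian channels \cite{BM}, \cite{Bur}. The control of overlaps used here is different.

\subsection{The Converse for $K$ Users}
\begin{theorem}\label{th:conv}
$P_e^*(L)\ge e^{-L(E+C)-C\lambda}$.
\end{theorem}
\begin{proof}
We first show that, for $0\le r<\min(m,N)$,
\begin{equation}\label{eq:p}
p\big(L,e^{L(Tr\lambda+C)}\big)\ge e^{-L(E_m(r)+C)-C\lambda}.
\end{equation}
If $m\le T$ or $r\ge a^*$, this is Lemma~\ref{lem:sgb} with $L_2=0$. Assume from now on that $m>T$ and $r<a^*$.

If $T\le m-N$, put $\bar r=0$. Then \eqref{eq:p} holds at $\bar r$ by Lemma~\ref{lem:coll}(b). Otherwise put $\bar r=m(1-\bar\beta/T)$. Then \eqref{eq:p} holds for $r\le\bar r$, by Lemma~\ref{lem:low} with $\beta=T(1-r/m)$.

There remains the range $\bar r<r<a^*$. Consider the line $\Lambda(r)=F_{m,N}(a^*)+T\lambda(a^*-r)$. By \eqref{eq:Em} it lies below $E_m$, and it meets $E_m$ at $a^*$. It also meets $E_m$ at $\bar r$, unless $T>m-N$ and $\beta^*$ is a half-integer. In that case $d_{m,N}(a)+Ta$ is constant on $[a^*-\frac12,a^*+\frac12]$, so
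\[
E_m(\bar r)-\Lambda(\bar r)=\ln(1+\lambda/2)-\ln(1+\lambda\eta)\le C .
\]
Write $r=\alpha\bar r+(1-\alpha)a^*$. Apply Lemma~\ref{lem:sgb} with $a=a^*$ and $L_2=\lceil\alpha L\rceil$, and use \eqref{eq:p} at $\bar r$ on the last $L_2$ blocks. If $L_2=L$, only the latter bound is needed. Rounding $\alpha L$ costs at most $C\lambda$, and \eqref{eq:p} follows.

Now fix $S$, reveal the other messages to the receiver, and regard the users in $S$ as one transmitter with $m=|S|M$. More than three quarters of its words, and hence at least two, have energy at most $4KLT$. Lemma~\ref{lem:coll} gives $P_e^*(L)\ge c^Le^{-LE_m(0)}$. By the Lipschitz property, this proves the bound for $S$ whenever $R=\lambda\min(r_S,m,N)$ is at most a constant.

For larger $R$, round the words of bounded energy to a cubic grid whose cells have diameter $1$ in each block. A volume estimate shows that at most $C^L$ cells occur. Each class is a translate of a normalized family, and at least $3/8$ of all words lie in classes of size at least $e^{L(TR-C)}$. Apply \eqref{eq:p} at rate $R-C$, followed by the Lipschitz property and Lemma~\ref{lem:coll}(a). Minimizing over $S$ completes the proof.
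\end{proof}

\section{Attaining the Upper Bound}\label{sec:ach}
We present the lattice ensemble, then the transmission scheme, and then bound the error probability for each subset of users.

\subsection{The Lattice Ensemble}
Let $n=\max(M,T)$.
\begin{lem}\label{lem:lat}
For every $L$ there are an integer $L'\in[L,CL]$ and a random full-rank lattice $\mathcal L\subset(\CC^{n\times n})^{L'}$ such that:
\begin{enumerate}
\item the covolume of $\mathcal L$ is at most $C^L$;
\item every nonzero $y\in\mathcal L$ satisfies $\prod_\ell|\det y_\ell|\ge c^L$;
\item $\EE\sum_{y\in\mathcal L\setminus\{0\}}f(y)\le C^L\int f$ for every measurable $f\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
The proof is in Appendix~\ref{app:lat}. The use of class field towers for properties 1 and 2 follows \cite{LV}. We obtain property 3 by multiplying each block by a random matrix close to the identity.
\end{proof}

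\subsection{The Transmission Scheme}
User $i$ draws an independent lattice $\mathcal L_i$. The \emph{window} of a point consists of the upper left $M\times T$ submatrices of its first $L$ blocks. Let $\mathcal B_i$ be the set of points whose window entries have modulus at most $\nu_i=Ce^{R_i/(2M)}$ and whose other entries have modulus at most $1$. For $C$ large enough, averaging over translations gives a translate of $\mathcal L_i$ with at least $e^{LTR_i}$ points in $\mathcal B_i$. The codewords are the windows of these points, divided by $\nu_i\sqrt M$. They meet the power constraint. The receiver uses joint maximum-likelihood decoding.

Let $\mathcal D_i$ be the multiset of scaled windows of the nonzero points of $\mathcal L_i\cap2\mathcal B_i$. It contains all differences of codewords. Put $\mu=\min(M,T)$. In each of the first $L$ blocks the window consists of complete rows or of complete columns, and the other entries are bounded. By Fischer's determinant inequality and property 2, the product of the $\mu L$ singular values of an unscaled window is at least $c^L$. Therefore
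\begin{equation}\label{eq:det}
\prod_{\ell\le L}\det(I+\rho\Delta_\ell^\dagger\Delta_\ell)\ge c^L\rho^{L\mu(1-r_i/M)},\qquad\Delta\in\mathcal D_i .
\end{equation}
Property 3 and independence give, for every $S$ and every $f\ge0$,
\begin{equation}\label{eq:mh}
\EE\sum_{\Delta\in\prod_{i\in S}\mathcal D_i}f(\Delta)\le C^Le^{LTr_S\lambda}\,\EE f(\Gamma).
\end{equation}
Here the users' matrices are stacked, and $\Gamma$ consists of $L$ independent standard Gaussian $|S|M\times T$ matrices. We used that the entries of $\Delta$ are bounded, and that on a bounded set Lebesgue measure is at most a constant times Gaussian measure. Averaging over independent user lattices is also the approach of \cite{NE} and \cite{YF}.

\subsection{Upper Bound on the Error Probability}
We may assume $r_S<\min(|S|M,N)$ for every $S$, since otherwise $E=0$. We need one moment estimate.

\begin{lem}\label{lem:mom}
Let $H$ be a standard Gaussian matrix with dimensions $m$ and $n'$, where $m\le KM$ and $n'\in\{N,T\}$. For $0\le s\le\max(N,T)$,
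\[
\EE\det(I+\rho H^\dagger H)^{-s}\le C\exp\Big\{-\min_{0\le a\le\min(m,n')}\big[F_{m,n'}(a)+s\lambda a\big]\Big\}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:mom}.
\end{proof}

Fix $S$, and write $k=|S|$, $m=kM$, $x=M-r_S/k$ and $\beta_0=x\mu/M$. Define
\begin{equation}\label{eq:tilde}
\tilde E_S=\min\big\{F_{m,N}(a)+T\lambda(a-r_S):\ r_S\le a\le m-\beta_0\big\}.
\end{equation}

\begin{lem}\label{lem:err}
The probability that exactly the users in $S$ are decoded incorrectly, averaged over the lattices, is at most $e^{-L(\tilde E_S-C)}$.
\end{lem}
\begin{proof}
Given the lattices and the channels $H_\ell\in\CC^{N\times m}$ of the users in $S$, the probability is at most $\min(1,\Sigma)$, where
\[
\Sigma=\sum_{\Delta\in\prod_{i\in S}\mathcal D_i}\exp\Big(-\frac\rho4\sum_\ell\|H_\ell\Delta_\ell\|^2\Big).
\]
We bound its mean in two ways.

First, for $0\le s\le T$ use $\min(1,\Sigma)\le\Sigma^{s/T}$. Jensen's inequality over the lattices and \eqref{eq:mh} give the bound
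\[
\big(Ce^{sr_S\lambda}\,\EE\det(I+\rho H^\dagger H)^{-s}\big)^L .
\]
Apply Lemma~\ref{lem:mom} and optimize $s$. Since $F_{m,N}$ is convex, the maximum over $s$ and the minimum over $a$ can be exchanged. Since it is nonincreasing, the resulting exponent is
\begin{equation}\label{eq:rc}
\min_{a\ge r_S}\big[F_{m,N}(a)+T\lambda(a-r_S)\big]-C .
\end{equation}
If $m-\beta_0\ge a^*$, this equals $\tilde E_S-C$.

Second, suppose that $m-\beta_0<a^*$. Averaging over the channels first gives
\[
\EE_H\Sigma\le C^L\sum_\Delta J(\Delta)^{-N},\qquad J(\Delta)=\prod_\ell\det(I+\rho\Delta_\ell^\dagger\Delta_\ell).
\]
Stacking matrices can only increase $J$. So \eqref{eq:det}, applied to the user of smallest rate in $S$, gives $J(\Delta)\ge c^L\rho^{L\beta_0}$. For $0\le s\le N$ it follows that $J^{-N}\le C^L\rho^{-sL\beta_0}J^{-(N-s)}$. Now use \eqref{eq:mh} and Lemma~\ref{lem:mom}, and optimize $s$ as before. The exponent is
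\[
\min_{\beta_0\le\beta\le\tau}\big[F_{m,T}(\beta)+N\lambda\beta\big]-T\lambda r_S-C .
\]
In this range $a=m-\beta<a^*\le N$, and by \eqref{eq:dpsi} the bracket equals $F_{m,N}(a)+T\lambda a$. That function is nonincreasing for $a\le a^*$. The minimum is therefore at $a=m-\beta_0$, and the exponent is again $\tilde E_S-C$.
\end{proof}

\subsection{Achieving the Exponent}
If $T\le M$ or $k=1$, then \eqref{eq:tilde} and \eqref{eq:Em} have the same constraints. Otherwise $\tilde E_S$ may be smaller than $E_m(r_S)$, because only the determinants of individual users are controlled. The next lemma shows that this does not affect the minimum over subsets.

\begin{lem}\label{lem:cmp}
$\tilde E_S\ge\min\{E_m(r_S),\,E_M(\max_{i\in S}r_i)\}-C$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:cmp}.
\end{proof}

\begin{theorem}\label{th:ach}
$P_e^*(L)\le e^{-L(E-C)}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:cmp} gives $\tilde E_S\ge E-C$ for every $S$. Sum the bound of Lemma~\ref{lem:err} over $S$, and choose lattices that do at least as well as the average.
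\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{The Three Ranges of the Exponent}
The three cases of \eqref{eq:three} correspond to three ways of making an error. At high rates the channel cannot carry the rate. At intermediate rates it erases $m-a^*$ dimensions, and some difference of codewords happens to fall into them. There the random coding exponent \eqref{eq:rc} is optimal up to a constant, although the rate is below the critical value $a^*$. At low rates an algebraic code removes the differences of smallest rank, and the exponent is that of a channel with only $T$ transmit antennas.

The gain over random coding can be unbounded. For $M=N=T=2$ and one user with $r<1$, the leading term of \eqref{eq:rc} is $(3-2r)\lambda$, while that of $E^*$ is $(4-3r)\lambda$. For the scalar fast-fading channel, $M=N=T=1$ and $K\ge2$, Theorem~\ref{th:main} reads
\[
E^*=\min\Big\{\Big(\ln\rho-\sum_iR_i\Big)^+,\ \min_iF_{1,1}(r_i)\Big\}+O(1).
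\]

For fixed $r_1,\dots,r_K$ let $d=\lim_{\rho\to\infty}E/\lambda$. It is given by the same formulas, with $d_{m,n}$ in place of $F_{m,n}$ and with $\lambda=1$. Dividing Theorem~\ref{th:main} by $\lambda$ gives the following.
\begin{cor}\label{cor:dmt}
For every coherence time and every $L$, the optimal diversity order over $L$ blocks lies between $Ld$ and $Ld+C$.
\end{cor}

\subsection{Relation to Infinite Constellations}
\begin{cor}
Let $T=M$, $K\ge2$ and $r_1=\dots=r_K=r\le\min(M,N/K)$. Then $d$ equals the upper bound for infinite constellations in \cite[Theorem 4]{YF}.
\end{cor}
\begin{proof}
A subset of size $k$ contributes the minimum of $d_{kM,N}(a)+M(a-kr)$ over $kr\le a\le(k-1)M+r$. We may take $a\le N$. If $k<K$, then $a'=\min(a+M,N)$ is feasible for size $k+1$. When $a+M\le N$, this change lowers the value by $M(kM-a)-M(M-r)\ge0$. Otherwise $d_{kM,N}(a)\ge(M-r)(N-a)$, and the value falls by at least $r(M-N+a)\ge0$. Hence the minimum over subsets is attained at $k=K$.

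Now apply \eqref{eq:three} with $m=KM$. For $N\le(K-1)M$ it gives $MN-KMr$. For $N\ge(K+1)M-1$ it gives $d_{M,N}(r)$. For $N=(K-1)M+1+l$ in between, it gives $d_{M,N}(r)$ up to $r=(l+1)/2$, then a line of slope $-KM$, and then $d_{KM,N}(Kr)$ from $Kr=(K-1)M+(l+1)/2$. When $l$ is even, the line extends a linear piece of each curve. These are the three cases of \cite[Theorem 4]{YF}.
\end{proof}
The loss that \cite{YF} proves for decoders that ignore shaping is thus the same loss that every decoder suffers, per block, at $T=M$. For $K=M=N=2$ we get $d=2-2r$ at $T=1$ and $d=4-4r$ at $T=2$. At $T=3$ we get $\min(4-3r,6-6r)$, which is already the tradeoff of \cite{TVZ}.

\subsection{Other Fading Laws}
\begin{cor}
Suppose that for every $L$ the joint density of the channel matrices is at least $c^L$ times the i.i.d.\ $\mathcal{CN}(0,v_1)$ density and at most $C^L$ times the i.i.d.\ $\mathcal{CN}(0,v_2)$ density. Then Theorem~\ref{th:main} holds, with a constant that also depends on these four parameters.
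\end{cor}
\begin{proof}
The error probability of a code is the integral of a nonnegative function against the density. So it can be compared, up to factors $C^L$, with the Rayleigh error probabilities at SNRs $v_1\rho$ and $v_2\rho$. At fixed $R_1,\dots,R_K$, the function $E$ is $C$-Lipschitz in $\lambda$. If one of the two SNRs is below $e$, then $E\le C$, and the claim follows from the monotonicity of $P_e^*$ in the SNR.
\end{proof}
This covers Rician fading, nonsingular spatial correlation and fixed power imbalances. It also covers Gaussian fading with memory between blocks, provided that the spectrum is bounded above and away from zero.

\section{Summary and Further Research}
This work gives the reliability function of the block-fading multiple-access channel, up to a constant, for all rates and coherence times. It equals the smallest of the cooperative exponents of the subsets of users. The upper bound combines sphere packing with a bound that accounts for low-rank differences. The lower bound uses independent random lattices with a nonvanishing determinant.

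The proof does not remove the additive constant in Corollary~\ref{cor:dmt}, because it deletes whole generators and must round their number. It also does not give a constant that is uniform over arbitrary ratios between the users' powers. Finally, the codes are shown to exist but have no known efficient decoder.

\appendices
\section{Proof of Lemma \ref{lem:low}}\label{app:low}
Write $\beta=b+z$ with $b=\lfloor\beta\rfloor$, and put $n=\lceil\beta\rceil\le T$ and $\psi=\psi(\beta)$. The condition $\beta\ge\bar\beta$ leaves two cases:
\[
\text{(A)}\ \ 2b\ge m+T-N;\qquad\text{(B)}\ \ 2b+1=m+T-N\ \text{ and }\ z\ge1-\eta .
\]
In both cases $b\ge m-N$, because $T>m-N$.

Fix a normalized family of $A\ge e^{L(m(T-\beta)\lambda+C)}$ words. Until the last step, also fix a profile $(\beta_\ell)$ for $\beta$. Put $z_{\ell j}=z_j(\beta_\ell)$ and $D_{\ell j}=\rho^{-(1-z_{\ell j})/2}$, so that $D_{\ell j}=\varepsilon$ for $j>n$.

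Let $\gamma$ be the law of independent \emph{generators} $g_{\ell j}$, $\ell\le L$, $j\le n$, each uniform on the ball of radius $2$ in $\CC^m$. A \emph{pattern} is a set $P$ of indices $(\ell,j)$ to be deleted. Let $B_\kappa(g,P)$ be the set of $\Delta$ that can be written, in every block, as
\[
\Delta_\ell=\sum_{j\le n,\ (\ell,j)\notin P}D_{\ell j}\,g_{\ell j}t_{\ell j}^\tp+\varepsilon W_\ell,\qquad\|t_{\ell j}\|\le\kappa,\ \ \|W_\ell\|\le\kappa .
\]
We write $B_\kappa(g)=B_\kappa(g,\emptyset)$.

\subsection*{Step 1: Differences of low rank}
For $j\le n$ draw $v_{\ell j}$ independently and uniformly within distance $1/(2T)$ of the $j$th unit vector of $\CC^T$. For $n<j\le T$ let $v_{\ell j}$ be that unit vector. Each word has a unique expansion $X_\ell=\sum_{j\le T}s_{\ell j}v_{\ell j}^\tp$, with bounded $s_{\ell j}\in\CC^m$. Quantize $s_{\ell j}$ into cells of diameter $D_{\ell j}$. This splits the words into at most $C^L\rho^{m(T-\beta)L}\le A/2$ classes. The difference of two words in one class has the form
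\begin{equation}\label{eq:right}
\Delta_\ell=\sum_{j\le n}D_{\ell j}\,s_{\ell j}v_{\ell j}^\tp+\varepsilon W_\ell,\qquad\|s_{\ell j}\|\le1,\ \ \|W_\ell\|\le T,
\end{equation}
in every block. Let $\pi'(\Delta)$ be the probability over $v$ that $\Delta$ has this form, and let $\pi(\Delta)=\gamma\{g:\Delta\in B_\kappa(g)\}$. We claim that there is a constant $\kappa\ge1$ such that, whenever $\pi'(\Delta)>0$,
\begin{align}
\pi(\Delta)&\ge c^L\rho^{-(m-T)\beta L}\,\pi'(\Delta),\label{eq:pi1}\\
\pi(\Delta)&\ge c^L\rho^{-(m\beta-\psi)L}.\label{eq:pi2}
\end{align}
Both probabilities are products over blocks, so we consider one block and drop $\ell$ from $\Delta$, $D_j$, $z_j$ and the vectors. Write $\Delta=U\binom{\Xi}{0}V^\tp$, with $U,V$ unitary and $\Xi$ diagonal.

If \eqref{eq:right} holds, then $\Xi=\sum_jD_js_j'(V^\dagger v_j)^\tp+\varepsilon W'$ with bounded $s_j'$ and $W'$. Since $\Xi$ is symmetric, we may transpose this identity. It follows that $\Delta\in B_\kappa(g)$ for every
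\[
g_j=U\binom{V^\dagger v_j}{\xi_j},\qquad\xi_j\in\CC^{m-T},\ \ \|\xi_j\|\le\varepsilon/D_j .
\]
These vectors have norm less than $2$. The $\xi_j$ range over a set of volume $c\rho^{-(m-T)\beta_\ell}$, and the density of $v$ is bounded. This proves \eqref{eq:pi1}.

Next, \eqref{eq:right} shows that the $j$th largest singular value of $\Delta$ is at most $CD_j$. In the basis given by $U$ we therefore have $\Delta=DZ$, with $D=\mathrm{diag}(D_1,\dots,D_m)$ and $Z$ bounded. Let $Q$ be the $m\times m$ matrix whose first $n$ columns are the $g_j$ and whose other columns are unit vectors. Suppose that
\[
|Q_{ij}-\delta_{ij}|\le\frac1{2m}\min(1,D_i/D_j)\quad\text{for all }i,j .
\]
Then $\|D^{-1}QD-I\|_\op\le\frac12$, so $\Delta=QD\,(D^{-1}QD)^{-1}Z$ lies in $B_\kappa(g)$. These $g$ have measure
\[
c\prod_{j<i}\rho^{-(z_j-z_i)}=c\rho^{-(m\beta_\ell-\psi(\beta_\ell))}.
\]
This proves \eqref{eq:pi2}.

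\subsection*{Step 2: A symmetric random pair}
Draw $v$. Choose a word $X$ uniformly among those that are not alone in their class; there are at least $A/2$ of them. Choose $X'$ uniformly among the other words of that class. Finally, draw $g$ from $\gamma$ conditioned on $X-X'\in B_\kappa(g)$.

Let $q(X,X',g)$ be the joint density with respect to counting measure and $\gamma$. It is symmetric in $X$ and $X'$. Each word has marginal probability at most $2/A$, and each ordered pair has probability at most $2\pi'(X-X')/A$. By \eqref{eq:pi1},
\[
q\le\Theta/A,\qquad\Theta=C^L\rho^{(m-T)\beta L}.
\]
Define $u(X,g)=(A/\Theta)\sum_{X'}q(X,X',g)$. Given $(X,g)$, each value of $X'$ has probability at most $1/u(X,g)$. By \eqref{eq:pi2}, after enlarging the constant in $\Theta$, we have $u\le\rho^{(T\beta-\psi)L}$.

The \emph{level} of $(X,g)$ is $h=\lceil\ln\max(1,u(X,g))\rceil$. It takes at most $CL\lambda$ values. For a large constant $C_1$, chosen below, put
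\begin{equation}\label{eq:theta}
\theta=\frac{(h-C_1(L+\lambda))^+}{T\beta L\lambda}\le1-\frac{\psi}{T\beta}.
\end{equation}
If $\theta>0$, call a pattern \emph{admissible} when $\sum_{(\ell,j)\in P}z_{\ell j}\le\theta\beta L+T$. If $\theta=0$, only the empty pattern is admissible.

For a word $Y$, let $\mathcal G_{Y,P}$ be the set of $g$ such that $Y-Y'\in B_{3\kappa}(g,P)$ for some other word $Y'$. This set does not depend on the deleted generators. Let $\mathcal G^h_Y$ be its intersection over the patterns that are admissible at level $h$.

\subsection*{Step 3: Deleting generators}
Fix $(X,g)$, of level $h$. We show that $g\in\mathcal G^h_{X'}$ with conditional probability at least $3/4$. If $\theta=0$, this always holds, with $X$ as the other word.

Let $\theta>0$ and let $P$ be admissible. For each word $Y$ with $Y-X\in B_\kappa(g)$, fix a representation of $Y-X$. Quantize its coefficients $t_{\ell j}$, $(\ell,j)\in P$, into cells of diameter $\varepsilon/(2TD_{\ell j})$. This gives at most $C^L\rho^{T(\theta\beta L+T)}$ classes. Two words in one class differ by an element of $B_{3\kappa}(g,P)$. So each class has at most one word $Y$ with $g\notin\mathcal G_{Y,P}$.

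There are at most $2^{TL}$ patterns. Hence at most $C^L\rho^{T(\theta\beta L+T)}$ of these words have $g\notin\mathcal G_Y^h$. By \eqref{eq:theta}, this number is at most $e^{h-1}/4$ when $C_1$ is large. Since $u(X,g)>e^{h-1}$, the claim follows.

By symmetry, $u(X',g)\le u(X,g)$ with probability at least $1/2$. Consequently there is a fixed $h$ for which
\[
\Pr\big(g\in\mathcal G^h_{X'},\ u(X',g)\le e^h\big)\ge\frac1{CL\lambda}.
\]
Fix this $h$ and the corresponding $\theta$. The pair $(X',g)$ has density $\Theta u(X',g)/A$. So the words $X'=Y$ contribute at most $\min\{2,\Theta e^h\gamma(\mathcal G_Y^h)\}/A$ each to this probability. It follows that a fraction at least $1/(CL\lambda)$ of all words $Y$ satisfy $\Theta e^h\gamma(\mathcal G^h_Y)\ge1/(CL\lambda)$. We call them \emph{good}. For a good word,
\begin{equation}\label{eq:good}
\ln\gamma(\mathcal G_Y^h)\ge-L\lambda\beta(m-T+T\theta)-C(L+\lambda).
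\end{equation}

\subsection*{Step 4: A random pattern}
In each block draw $\omega$ uniformly on $[0,1)$, and delete index $j$ if $\lfloor j\theta+\omega\rfloor>\lfloor(j-1)\theta+\omega\rfloor$. Each index is deleted with probability $\theta$. Among the first $k$ indices, the number deleted is $\lfloor k\theta\rfloor$ or $\lceil k\theta\rceil$.

These block laws can be coupled so that the pattern is always admissible, by the usual Shapley--Folkman argument. Consider all $L$-tuples of block laws for which the expected deleted weight is $\theta\beta L$. They form a product of simplices cut by one hyperplane. At a vertex of this polytope at most one block is random, so the deleted weight is at most $\theta\beta L+T$. Write our tuple as a mixture of vertices, and let $P$ be the resulting random pattern.

We use Finner's inequality \cite{Fin} in the following form. Let $\gamma$ be a product probability measure, and let finitely many events $\mathcal G_P$ have weights $w_P\ge0$. Suppose that, for each coordinate, the weights of the events that depend on it sum to at most $1$. Then $\gamma(\bigcap_P\mathcal G_P)\le\prod_P\gamma(\mathcal G_P)^{w_P}$. Taking $w_P=\Pr(P)/(1-\theta)$ gives
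\begin{equation}\label{eq:fin}
\EE_P\ln\gamma(\mathcal G_{Y,P})\ge(1-\theta)\ln\gamma(\mathcal G_Y^h).
\end{equation}

\subsection*{Step 5: From generators to channels}
Let $\beta'_\ell$ be the total weight of the generators retained in block $\ell$. In their original order, their weights are $z_1(\beta_\ell'),z_2(\beta_\ell'),\dots$. Let $\mathcal H_P$ be the event that $H_\ell\in\mathcal H(\beta'_\ell)$ for all $\ell$.

Given $\mathcal H_P$, the right singular vectors of $H_\ell$ form a Haar basis that is independent of the singular values. We may generate this basis by applying the Gram--Schmidt process to the retained generators and completing it at random. The first vector is assigned to the smallest singular value, the second to the next, and so on. Property 2 of Lemma~\ref{lem:type} then gives $\|H_\ell\|_\op\le1$, and $\|H_\ell g_{\ell j}\|\le2\varepsilon/D_{\ell j}$ for every retained generator.

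Hence $Y$ collides whenever $g\in\mathcal G_{Y,P}$, provided that we set $\kappa_0=3\kappa(2T+1)$. By property 1,
\begin{equation}\label{eq:chan}
\Pr(Y\text{ collides},\ \mathcal H_P)\ge c^L\,\gamma(\mathcal G_{Y,P})\,\rho^{-\sum_\ell d_{m,N}(m-\beta'_\ell)}.
\end{equation}

We now average the last exponent over $P$. For $0<t<1$, let $k$ be the number of generators of block $\ell$ whose weight exceeds $t$, and let $k'$ be the number of these that are retained. Then
\[
d_{m,N}(m-\beta'_\ell)=\int_0^1k'(N-m+k')^+\,dt .
\]
Over uniform $\ell$ and $t$, the value of $k$ is $b+1$ with frequency $z$ and is $b$ otherwise. So $k$ has mean $\beta$ and mean square $\psi$. Given $k$, the variable $k'$ has mean $(1-\theta)k$ and takes at most two adjacent values. Its variance is therefore at most the binomial variance $k\theta(1-\theta)$.

Since $\psi\ge b\beta$, \eqref{eq:theta} gives $k\theta\le T-b$, and hence $k'\ge k-T+b$. Thus $k'\ge m-N$, and the positive part may be dropped, except possibly in case (B) with $k=b$. That situation has frequency at most $\eta$. In it, the positive part matters only if some generator is deleted, which has probability at most $\theta T$, and it then adds at most $m^2$. Therefore
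\[
\frac1L\EE_P\sum_\ell d_{m,N}(m-\beta'_\ell)\le(1-\theta)(N-m)\beta+(1-\theta)^2\psi+\theta(1-\theta)\beta+\theta\zeta ,
\]
where $\zeta=0$ in case (A) and $\zeta=Tm^2\eta$ in case (B).

Add the term $(1-\theta)\beta(m-T+T\theta)$ that comes from \eqref{eq:good} and \eqref{eq:fin}. By \eqref{eq:dpsi} the sum equals
\begin{equation}\label{eq:sum}
d_{T,N}(T-\beta)-\theta\big[2\psi-(2T-N+1)\beta-\zeta\big]-\theta^2\big[(T+1)\beta-\psi\big].
\end{equation}
The second bracket is nonnegative because $\psi\le T\beta$. For the first, note that $2T-N+1\le m+T-N$ and $\psi=b\beta+(b+1)z$.
\begin{itemize}
\item In case (A) it is at least $2\psi-2b\beta=2(b+1)z\ge\fr\beta$.
\item In case (B) it is at least $b+1-(2b+1)\eta-\zeta\ge\frac12\ge\fr\beta$.
\end{itemize}
So \eqref{eq:sum} is at most $d_{T,N}(T-\beta)-\theta\fr\beta$.

\subsection*{Step 6: Summing over profiles}
Let $t(P)$ be the number of blocks in which $P$ deletes a generator. Then $\EE_Pt(P)\le\theta TL$, and $T\ln G\le\lambda\fr\beta+C$. Combine this with \eqref{eq:good}--\eqref{eq:sum}. For each good $Y$ there is a pattern $P$ with
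\[
G^{-t(P)}\Pr(Y\text{ collides},\ \mathcal H_P)\ge\delta,\qquad\delta=e^{-L\lambda d_{T,N}(T-\beta)-C(L+\lambda)}.
\]
For a uniformly chosen word we obtain
\[
\sum_PG^{-t(P)}\Pr(\text{collision},\ \mathcal H_P)\ge\frac{\delta}{CL\lambda},
\]
where the sum runs over all patterns.

Now sum over the profiles. In a block untouched by $P$ we have $\beta'_\ell=\beta_\ell\ge m-N$, so the channel determines $\beta_\ell$. For a fixed $P$, a sequence of channels therefore lies in $\mathcal H_P$ for at most $G^{t(P)}$ profiles. Hence
\[
2^{TL}\Pr(\text{collision})\ge G^Le^{-L-\lambda}\,\frac{\delta}{CL\lambda}.
\]
Since $G\ge c(1+\lambda\fr\beta)$, this proves the lemma. \hfill$\square$

\section{Proof of Lemma \ref{lem:lat}}\label{app:lat}
We use three standard facts.
\begin{enumerate}
\item There is a central division algebra $\mathcal A$ of degree $n$ over $\QQ(i)$ \cite{Elia}. An order of $\mathcal A$ embeds as a full lattice in $\CC^{n\times n}$, and the determinant is the reduced norm.
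\item A central division algebra remains a division algebra after a field extension whose degree is coprime to its own degree \cite[Ch.~13]{Pie}.
\item For a prime $p$, a cyclic extension of $\QQ$ of degree $p$ in which sufficiently many primes ramify has an infinite $p$-class field tower. This follows from the Golod--Shafarevich theorem \cite{Roq}.
\end{enumerate}
Fix an odd prime $p$ that does not divide $n$. The third fact gives totally real fields of every degree $p^j$, $j\ge1$, with a common root discriminant. Take such a field $\mathbb F$ of degree $L'\in[L,pL]$, with embeddings $\phi_1,\dots,\phi_{L'}$. Let $O_1,\dots,O_{2n^2}$ be a $\mathbb Z$-basis of the order, and let
\[
\mathcal L_0=\Big\{\Big(\sum_k\phi_\ell(a_k)O_k\Big)_{\ell\le L'}:\ a_k\text{ algebraic integers of }\mathbb F\Big\}.
\]
Its covolume is $C^{L'}|\mathrm{disc}\,\mathbb F|^{n^2}\le C^L$. By the second fact, $\mathcal A\otimes_\QQ\mathbb F$ is a division algebra. For nonzero $y\in\mathcal L_0$, the product $\prod_\ell\det y_\ell$ is the norm from $\mathbb F(i)$ to $\QQ(i)$ of a nonzero integral reduced norm. So it has modulus at least $1$.

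Let the matrices $B_\ell$ be independent and uniform on $\{B:\|B-I\|_\op\le\frac12\}$, and put $\mathcal L=\{(y_\ell B_\ell)_\ell:y\in\mathcal L_0\}$. Properties 1 and 2 are immediate.

For $y\ne0$, the density of $(y_\ell B_\ell)_\ell$ at a point $Z$ is at most $C^L\prod_\ell|\det Z_\ell|^{-2n}$. It vanishes unless $\|Z_\ell^{-1}y_\ell\|_\op\le2$ for all $\ell$. Put
\[
t=\prod_\ell|\det Z_\ell|^{-1/(nL')}.
\]
If some nonzero $y$ meets this condition, then $t\le2$. By the determinant bound, distinct points of $\mathcal L_0$ are at distance at least $t$ in the norm $\max_\ell\|Z_\ell^{-1}y_\ell\|_\op$. A volume comparison shows that the number of points meeting the condition is at most
\[
(1+4/t)^{2n^2L'}\le C^L\prod_\ell|\det Z_\ell|^{2n}.
\]
The densities therefore sum to at most $C^L$ at almost every $Z$, which is property 3. \hfill$\square$

\section{Proof of Lemma \ref{lem:mom}}\label{app:mom}
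Let $\nu_j=|m-n'|+2j-1$ for $1\le j\le\min(m,n')$. The numbers $-\nu_j$ are the slopes of $d_{m,n'}$. In the density \eqref{eq:wish}, bound $(y_k-y_j)^2$ by $y_k^2$ and drop the ordering. The expectation is then at most
\[
C\prod_j\int_0^\infty y^{\nu_j-1}(1+\rho y)^{-s}e^{-y}\,dy\le C\prod_j\rho^{-\min(s,\nu_j)}\Big(1+\min\Big\{\lambda,\frac1{|s-\nu_j|}\Big\}\Big).
\]
The second bound follows by splitting each integral at $1/\rho$ and at $1$.

Let $\delta=\min_j|s-\nu_j|$. At most one $j$ has $|s-\nu_j|<1$, and $\sum_j\min(s,\nu_j)=\min_a[d_{m,n'}(a)+sa]$. So the negative logarithm of the expectation is at least
\[
\lambda\min_a[d_{m,n'}(a)+sa]-\ln(1+\min\{\lambda,1/\delta\})-C .
\]
It remains to find $a$ at which $F_{m,n'}(a)+s\lambda a$ is at most this quantity plus a constant. Start at an integer that minimizes $d_{m,n'}(a)+sa$. If $\delta\ge1$, this integer will do. Otherwise move a distance $\min\{\frac12,1/(\lambda\delta)\}$ along the adjacent segment whose slope is nearest to $-s$. This increases $\lambda[d_{m,n'}(a)+sa]$ by at most $1$, and it makes $\lambda\fr a=\min\{\lambda/2,1/\delta\}$. \hfill$\square$

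\section{Proof of Lemma \ref{lem:cmp}}\label{app:cmp}
We may assume $T>M$ and $k\ge2$. In terms of $\beta=m-a$, the range in \eqref{eq:tilde} is $[x,kx]$, and the range in \eqref{eq:Em} is $[\tau x/M,kx]$. Let $\hat\beta$ be the minimizer in \eqref{eq:tilde}. If $\hat\beta\ge\tau x/M$, then $\tilde E_S=E_m(r_S)$.

Otherwise $\hat\beta=\max(x,m-a^*)<\tau x/M\le T$. This forces $m-N<T$, so that $m-a^*=\beta^*=(m+T-N)/2$. We show that in this case
\[
\tilde E_S\ge F_{M,N}(M-x)-C .
\]
That suffices, because $M-x$ is the mean of the $r_i$ over $S$ and $E_M=F_{M,N}$ is nonincreasing.

Let $\varphi(\beta)=\psi(\beta)-2\beta^*\beta$. By \eqref{eq:dpsi},
\[
\tilde E_S-F_{M,N}(M-x)=\lambda\Omega-\ln(1+\lambda\fr{\hat\beta})+\ln(1+\lambda\fr x),
\]
where
\[
\Omega=(k-1)(T-M)x-\varphi(x)+\varphi(\hat\beta).
\]
If $\hat\beta=x$, the difference is nonnegative.

Suppose that $\hat\beta=\beta^*>x$, and put $u=\beta^*-x$. Then $u<x(\tau-M)/M$. It follows that $u\le(k-1)M$ and $(k-1)(T-M)x\ge(k-1)Mu$. Moreover,
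\[
\varphi(x)-\varphi(\beta^*)=u^2+\fr x(1-\fr x)-\fr{\beta^*}(1-\fr{\beta^*}).
\]

If $\beta^*$ is an integer, the right side equals $\psi(u)$, and $\psi(u)\le u\lceil u\rceil\le(k-1)Mu$. So $\Omega\ge0$, while $\fr{\hat\beta}=0$.

If $\beta^*$ is a half-integer, then $\Omega\ge\frac14-\fr x(1-\fr x)\ge0$. When $\fr x\ge\frac14$, the two logarithms differ by at most $\ln2$. When $\fr x<\frac14$, we have $\Omega\ge\frac1{16}$, and $\lambda/16\ge\ln(1+\lambda/2)-C$. In every case the difference is at least $-C$. \hfill$\square$

\end{document}
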